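# On the rationality of Severi varieties of low genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Severi variety of irreducible nodal plane curves of degree $d$ and genus $g$ is rational for $2\le g\le 6$ and every $d$. It is also rational for $g=7$ and every large $d$ not divisible by $6$, and for $g=8,9$ and every large $d$ in certain explicit congruence classes. Similar statements hold for Hurwitz schemes and for Hilbert schemes of non-special curves.

## 0. Introduction and notation

Let $\mathcal V_{d,g}$ be the Severi variety of irreducible nodal curves of degree $d$ and geometric genus $g$ in the complex projective plane. It is irreducible by [Ha]. More generally, for $r\ge1$ and $d\ge g+r$, let $\mathcal H^r_{d,g}$ be the moduli space of non-degenerate maps $f\colon C\to\mathbb P^r$ of degree $d$, where $C$ is smooth of genus $g$ and $f^*\mathcal O(1)$ is non-special. The target is kept fixed. This irreducible variety is birational to the Hurwitz scheme of simple covers if $r=1$, to $\mathcal V_{d,g}$ if $r=2$, and to the principal component of the Hilbert scheme if $r\ge3$.

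The unirationality of these spaces is well understood. They are unirational for $g\le9$, because the universal Picard variety is (see [Ve]). They are not unirational for $g\ge10$, because they dominate the universal Picard variety, which then has non-negative Kodaira dimension (see [F–V], [B–F–V] and, for all degrees, [C–K–V]).

Much less is known about rationality. It holds for $g=0$ (see [K–P]; see also [Iy] on Kontsevich spaces and their Galois descents). It also holds for $\mathcal V_{d,g}$ when the nodes can be put in general position (see [A–C]), but for a given genus this happens only in finitely many degrees. Our first result covers all degrees.

**Theorem A.** *Let $2\le g\le6$. Every non-empty Severi variety $\mathcal V_{d,g}$ is rational. Moreover, $\mathcal H^r_{d,g}$ is rational for $r\ge2$ and $d\ge g+r$, and for $r=1$ and $d\ge 2g-1$.*

The idea is to trade the map for a small number $n$ of unordered points on the curve, and then to choose a model in which these points impose linear conditions. For ordered points the latter is the technique of [Lg], [C–F] and [B–C–F].

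The closest earlier work is [F–H–R]. Its results on twisted forms of $\overline{\mathcal M}_{g,n}$ imply that $\mathcal M_{g,n}/\mathfrak S_n$ is stably rational for $2\le g\le5$ and $g\le n\le 3g-3$. In these genera, what we add is a bound on the number of extra variables, small enough to reach every Severi variety.

For $g=7,8,9$ the space $\mathcal M_g$ itself was recently shown to be stably rational (see [SR]). The presence of a line bundle calls for further constructions.

**Theorem B.** *Assume that one of the following holds:*

- *$g=7$ and $d$ is not divisible by $6$;*
- *$g=8$ and $d\equiv 4,5,6,8,9,10 \pmod{14}$;*
- *$g=9$ and $d\equiv 6,7,9,10\pmod{16}$.*

*Then $\mathcal H^r_{d,g}$ is stably rational for $r\ge 1$ and $d\ge g+r$. It is rational if in addition $d\ge d_0$, where $d_0$ is an absolute constant.*

Together with the results quoted above, these theorems give a sharp bound on the genus.

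**Corollary C.** *Let $g\ge2$. Infinitely many of the varieties $\mathcal V_{d,g}$ are rational if and only if $g\le9$.*

Each case of Theorem B starts from Mukai's model of the general curve. For $g=7$ we cut out the curve on a five-dimensional quadric by an octonionic equation. For $g=8$ we encode the curve and the points in a pencil of skew forms. For $g=9$ we project the Lagrangian Grassmannian along lines. We do not settle the other congruence classes in these genera, nor the case $g=1$.

### Notation

Varieties are defined over $\mathbb C$ unless another field is named. Birational equivalence is written $\approx$. We set $\mathcal S_{g,n}:=\mathcal M_{g,n}/\mathfrak S_n$, and we view its points as pairs $(C,D)$ with $D$ a reduced divisor of degree $n$. If $n\ge g\ge2$, the general pair has no non-trivial automorphisms. Hence there are a universal curve and a universal divisor over a dense open subset of $\mathcal S_{g,n}$.

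Quotients by linear algebraic groups are taken in the birational sense. Let $G$ act generically freely on $Y$, and put $K=\mathbb C(Y/G)$. The generic fibre $\tau$ of $Y\dashrightarrow Y/G$ is a $G$-torsor over $K$, the *generic torsor*. For a $G$-variety $Z$, the generic fibre of $(Y\times Z)/G\dashrightarrow Y/G$ is the twisted form ${}^\tau Z$. We shall use three standard facts.

1. An equivariant rational map $Y\dashrightarrow Z$ gives a $K$-point of ${}^\tau Z$.
2. The twist of an equivariant vector bundle is a vector bundle (the no-name lemma: see [Do]).
3. Symmetric powers of a $K$-rational variety are $K$-rational (see [Ma]).

## 1. The reduction to $\mathcal S_{g,n}$

The canonical bundle allows us to lower the number of points.

**Proposition 1.1.** *Let $g\ge2$, $r\ge1$ and $d\ge g+r$. Let $n$ satisfy $g\le n\le d$ and $n\equiv\pm d\pmod{2g-2}$. Then*
$$
\mathcal H^r_{d,g}\approx\mathcal S_{g,n}\times\mathbb P^N,\qquad N=r(d-g+1)+d-n .
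$$

*Proof.* Write a general map as $f=(1:\varphi_1:\dots:\varphi_r)$, and let $D$ be the pull-back of the hyperplane at infinity. Giving $f$ is the same as giving $(C,D)$ and the functions $\varphi_i\in H^0(C,\mathcal O(D))$. This space has dimension $d-g+1$, so
$$
\mathcal H^r_{d,g}\approx\mathcal S_{g,d}\times\mathbb P^{r(d-g+1)}.
$$

Now write $n=m(2g-2)\pm d$. Consider the triples $(C,D,D')$, where $D$ and $D'$ are reduced non-special divisors of degrees $d$ and $n$ with $D'\sim mK_C\pm D$. A general divisor of degree at least $g$ defines a general line bundle. Hence $D$ is general if and only if $D'$ is.

The space of triples is therefore birationally the projectivization of a vector bundle over each of $\mathcal S_{g,d}$ and $\mathcal S_{g,n}$. This gives
$$
\mathcal S_{g,d}\times\mathbb P^{n-g}\approx\mathcal S_{g,n}\times\mathbb P^{d-g}.
$$
Since $r(d-g+1)\ge n-g$, the two equivalences combine to give the statement. ∎

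*Remark 1.2.* The congruence in Proposition 1.1 is equivalent to $n-g+1\equiv\pm(d-g+1)$. Thus the least admissible $n$ either lies between $g$ and $2g-2$ or equals $3g-3$.

## 2. The rationality of $\mathcal H^r_{d,g}$ for $2\le g\le6$

We must bound the number of variables needed to make $\mathcal S_{g,n}$ rational.

**Proposition 2.1.** *If $2\le g\le5$ and $g\le n\le3g-3$, then $\mathcal S_{g,n}\times\mathbb P^{2g-3}$ is rational.*

*Proof.* Let $\mathcal F\to\mathcal S_{g,n}$ be the bundle of flags $W_1\subset W_2\subseteq H^0(C,K_C)$ with $\dim W_i=i$. Then $\mathcal F\approx\mathcal S_{g,n}\times\mathbb P^{2g-3}$.

*The case $g=2$.* The flag is a point of the canonical line, which we place at infinity. The curve is then $y^2=f(t)$ with $\deg f=6$. The divisor is given by $u(t)=0$ and $y=v(t)$, with $u$ monic of degree $n$ and $\deg v<n$. Thus $f=v^2-uw$ with $\deg w\le6-n$.

So $\mathcal F$ is birational to the quotient of the affine space of triples $(u,v,w)$ by the substitutions $(t,y)\mapsto(at+b,cy)$. We use $b$ to remove the coefficient of $t^{n-1}$ in $u$. What remains is a diagonal action of a torus on an affine space, and its quotient is rational.

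*The cases $g=3,4,5$.* Let $Y$ be the irreducible variety of pairs $D\subset C\subset\mathbb P^{g-1}$, where $C$ is a smooth canonical complete intersection. Such curves pass through $14$, $9$ and $12$ general points respectively (see [St]). Hence $Y$ dominates $\operatorname{Sym}^n\mathbb P^{g-1}$.

Over a dense $\mathrm{PGL}_g$-invariant open subset, $Y$ is open in a tower of Grassmann bundles. Indeed, one chooses a quartic through $D$ if $g=3$, a quadric and then a cubic modulo that quadric if $g=4$, and a net of quadrics if $g=5$.

Take affine coordinates $(t,y)\in\mathbb C\times\mathbb C^{g-2}$ on $\mathbb P^{g-1}$. Then $\mathcal F\approx Y/P$, where $P$ is the group of invertible maps
$$
(t,y)\mapsto(at+b,\ Ay+ct+e).
$$
A general $D$ has unique equations
$$
t^n+c_1t^{n-1}+\dots+c_n=0,\qquad y_j=v_j(t),\quad \deg v_j<n .
$$
Since $n\ge3$, a unique choice of $(a,b)$ gives $c_1=0$ and $c_2=c_3\neq0$. Since $n\ge g$, a unique choice of $(A,c,e)$ then gives $v_j\equiv t^{j+1}\pmod{t^g}$ for $1\le j\le g-2$.

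These normal forms make up a rational variety $\Sigma$, and $P\times\Sigma\to\operatorname{Sym}^n\mathbb P^{g-1}$ is birational. Hence $Y/P$ is birational to a tower of Grassmann bundles over $\Sigma$, which is rational. ∎

In genus $6$ we fibre over the quotient of the quintic del Pezzo surface, as is done for one marked point in Section 1 of [B–C–F].

**Proposition 2.2.** *If $6\le n\le15$, then $\mathcal S_{6,n}\times\mathbb P^2$ is rational.*

*Proof.* Let $T$ be the quintic del Pezzo surface. The general curve of genus $6$ is a member of $|-2K_T|$, unique up to $\operatorname{Aut}(T)\cong\mathfrak S_5$ (see [SB]). So $\mathcal S_{6,n}\approx Y/\mathfrak S_5$, where $Y$ is the variety of pairs $D\subset C$ with $C\in|-2K_T|$ smooth.

The sections of $-2K_T$ restrict to a $15$-dimensional space on $C$, so $n$ general points of $C$ impose independent conditions on them. Hence $Y$ is birationally the projectivization of an $\mathfrak S_5$-equivariant vector bundle on an open subset of $\operatorname{Sym}^nT$.

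Every twisted form of $T$ is rational over its field of definition (see [SD]). By facts 2 and 3, the same holds for every twist of $Y$ by an $\mathfrak S_5$-torsor. The two projections of $(Y\times T)/\mathfrak S_5$ now give
$$
\mathcal S_{6,n}\times\mathbb P^2\approx(Y\times T)/\mathfrak S_5\approx (T/\mathfrak S_5)\times\mathbb P^{15+n}.
$$
The surface $T/\mathfrak S_5$ is unirational, hence rational by Castelnuovo's theorem. ∎

**Theorem A.** *Let $2\le g\le6$. Every non-empty $\mathcal V_{d,g}$ is rational. So is $\mathcal H^r_{d,g}$ for $r\ge2$ and $d\ge g+r$, and for $r=1$ and $d\ge2g-1$.*

*Proof.* Choose the least $n$ in Proposition 1.1. We always have $N\ge2$, so Proposition 2.2 settles $\mathcal H^r_{d,6}$. For $g\le5$ it is enough to show that $N\ge2g-3$.

Let $r=1$. If $d\ge3g-3$, then $N\ge d-g+1\ge 2g-2$. If $2g-1\le d\le3g-4$, then $n=4g-4-d$ and
$$
N=3d-5g+5\ge g+2\ge2g-3.
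$$

Let $r\ge2$. Then $N\ge r(d-g+1)\ge6$, and $N\ge8$ unless $r=2$ and $d=g+2$. This leaves only $(r,d,g)=(2,7,5)$.

It remains to treat $\mathcal V_{7,5}$ and the Severi varieties with $d\le g+1$. For these $d\le7$. The number $\delta$ of nodes is at most $2$ if $d\le5$, at most $5$ if $d=6$, and at most $10$ if $d=7$. Thus $3\delta\le d(d+3)/2$ and $(d,\delta)\ne(6,9)$.

Under these conditions, $\delta$ general points are the nodes of a curve in $\mathcal V_{d,g}$ (see [A–C]). Being irreducible, $\mathcal V_{d,g}$ is then birational to a projective bundle over an open subset of $\operatorname{Sym}^\delta\mathbb P^2$. Hence it is rational. ∎

## 3. The rationality of $\mathcal H^r_{d,7}$ for large $d$ not divisible by $6$

We begin with the results of [Mu1], [Mu2] and [Mu3], which are needed in all the remaining sections. Define $X_g\subset\mathbb P(V_g)$ and $G_g$ as follows.

| $g$ | $X_g$ | $\dim V_g$ | $G_g$ |
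|---|---|---|---|
| $7$ | the spinor tenfold | $16$ | $\mathrm{PSO}_{10}$ |
| $8$ | $\mathrm{Gr}(2,6)$ | $15$ | $\mathrm{PGL}_6$ |
| $9$ | $\mathrm{LG}(3,6)$ | $14$ | $\mathrm{PSp}_6$ |

Mukai proves that $U\mapsto C_U:=X_g\cap\mathbb P(U)$ induces $\mathrm{Gr}(g,V_g)/G_g\approx\mathcal M_g$. For general $U$, the curve $C_U$ is canonically embedded and the tautological bundle of $X_g$ restricts to a stable bundle on it.

The action of $G_g$ is generically free. Indeed, an element stabilizing a general $U$ fixes $C_U$ pointwise. By stability, a lift of it acts by one scalar on all fibres of the tautological subbundle over $C_U$. These fibres span the standard representation, so the element is trivial.

Let $Y_{g,n}$ be the variety of pairs $(U,D)$, where $C_U$ is a smooth curve and $D\subset C_U$ is reduced of degree $n$. Then $\mathcal S_{g,n}\approx Y_{g,n}/G_g$.

*Remark 3.1.* Let $\tau$ be the generic torsor of $Y_{g,n}$, and let $A$ be the twist of $\operatorname{End}(V_g)$ by $\tau$. By fact 1, ${}^\tau\mathrm{Gr}(g,V_g)$ has a rational point, so the index of $A$ divides $g$. For $g=7,9$ the period of $A$ divides $4$. Hence $A$ is split in these two cases.

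From now on $g=7$. Let $\mathbb O$ be the complex octonions, with norm $\nu$ and polar form $\langle\,,\rangle$. Let $\mathbb O_0$ be the $7$-dimensional space of imaginary octonions. For non-zero isotropic $a,b\in\mathbb O$ the following hold (see [B–S]).

- **(O1)** The subspaces $a\mathbb O=\{z\mid\bar az=0\}$ form one family of maximal isotropic subspaces of $\mathbb O$. The subspaces $\mathbb Oa=\{z\mid z\bar a=0\}$ form the other.
- **(O2)** If $a\mathbb O\cap b\mathbb O\neq0$, then $\langle a,b\rangle=0$.
- **(O3)** If $ba\ne0$, then $b\mathbb O\cap\mathbb Oa=\mathbb C\,ba$.

We use the standard description $V_7=\mathbb O\oplus\mathbb O$, in which $X_7$ has the ten equations
$$
\nu(x)=\nu(y)=0,\qquad xy=0.
$$
They span the vector representation of $\mathrm{Spin}_{10}$. Its isotropic lines form a quadric $\mathcal Q$ of dimension $8$, which is the orbit of $[\nu(x)]$.

The stabilizer of $[\nu(x)]$ is a parabolic subgroup. Its unipotent radical consists of the maps $(x,y)\mapsto(x,y+\bar xz)$ with $z\in\mathbb O$. A Levi factor is generated by the rescalings of $x$ and $y$ together with $\mathrm{Spin}_8$, which acts on $x$ and $y$ by its two half-spin representations.

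Let $Q\subset\mathbb P(\mathbb O_0)$ be the quadric $\nu=0$, and put
$$
\Psi:=\operatorname{Hom}(\mathbb O_0,\mathbb O)\,/\,\{x\mapsto xz\mid z\in\mathbb O\},\qquad
C_\psi:=\{[x]\in Q\mid x\psi(x)=0\}.
$$
The space $\Psi$ has dimension $48$. The group $\Gamma:=(\mathrm{Spin}_7\times\mathbb C^*)/\mu_2$ acts linearly on it, and acts on $Q$ through $\mathrm{SO}_7$. Let $Z_n$ be the variety of pairs $(\psi,D)$, where $C_\psi$ is a smooth canonical curve and $D\subset C_\psi$ is reduced of degree $n$.

**Lemma 3.2.** *The action of $\Gamma$ on $Z_n$ is generically free, and $Z_n/\Gamma\approx\mathcal S_{7,n}\times\mathbb P^8$.*

*Proof.* We compute $(Y_{7,n}\times\mathcal Q)/G_7$ in two ways.

By Remark 3.1, the half-spin algebra of the generic torsor is split. Hence the torsor comes from a quadratic form of dimension $10$ with trivial discriminant and trivial Clifford invariant (see [K–M–R–T], Section 9). Such a form is isotropic by [Pf], Satz 14. So the twist of $\mathcal Q$ is rational, and our quotient is birational to $\mathcal S_{7,n}\times\mathbb P^8$.

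On the other hand, we may move the point of $\mathcal Q$ to $[\nu(x)]$. A general $U$ projects isomorphically onto a non-degenerate hyperplane of the first summand. Using $\mathrm{Spin}_8$, we may take this hyperplane to be $\mathbb O_0$. Then $U$ is the graph of some $\psi\in\operatorname{Hom}(\mathbb O_0,\mathbb O)$. A zero divisor has norm zero, so the projection identifies $C_U$ with $C_\psi$.

The group that remains is the semidirect product of the unipotent radical and $\Gamma$. The unipotent radical acts freely, by adding the maps $x\mapsto xz$ to $\psi$. So the quotient is also birational to $Z_n/\Gamma$. Generic freeness is inherited from $G_7$. ∎

The main step is to show that up to eleven points impose independent conditions on $\psi$. For $D=\sum_{i=1}^n[x_i]\subset Q$, consider
$$
\mathrm{ev}_D\colon\Psi\longrightarrow\bigoplus_{i=1}^n\mathbb O/x_i\mathbb O,\qquad\psi\mapsto(\psi(x_i))_i .
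$$
By (O1), its kernel consists of those $\psi$ with $D\subset C_\psi$.

**Proposition 3.3.** *If $n\le11$ and $(\psi,D)\in Z_n$ is general, then $\mathrm{ev}_D$ is surjective.*

*Proof.* It is enough to treat $n=11$. Fix a general $(U,D)\in Y_{7,11}$ and vectors $x_1,\dots,x_{11}\in U$ representing $D$. A general point of $\mathcal Q$ gives an identification $U\cong\mathbb O_0$ and a pair $(\psi,D)$, as in Lemma 3.2.

By [St], canonical curves of genus $7$ pass through eleven general points of $\mathbb P^6$. So the points $[x_i]$ are general in $\mathbb P(U)$. Let
$$
R:=\Big\{c\in\mathbb C^{11}\ \Big|\ \sum c_ix_i=0\Big\},
$$
which has dimension $4$, and let $\lambda_i\in R^*$ be the $i$-th coordinate function. The points $[\lambda_i]$ are the Gale transform of $D$, hence they are eleven general points of $\mathbb P^3$ (see [E–P]). In particular:

- any four of the $\lambda_i$ are linearly independent;
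- the points $[\lambda_i]$ lie on no quadric;
- there is exactly one relation $\sum u_i\,\lambda_i\otimes\lambda_i=0$, up to a scalar.

Suppose that $\mathrm{ev}_D$ is not surjective. Each $x_i\mathbb O$ is its own orthogonal complement. So there are $s_i\in x_i\mathbb O$, not all zero, such that
$$
\sum s_i\otimes x_i=0. \tag{3.1}
$$
This means that $s_i=\sigma(\lambda_i)$ for a non-zero linear map $\sigma\colon R^*\to\mathbb O$. The quadratic form $\nu\circ\sigma$ vanishes at every $\lambda_i$, so it is zero. Thus the image of $\sigma$ is isotropic. By (O1), there is a non-zero isotropic $a$ such that the image either lies in $a\mathbb O$ or equals $\mathbb Oa$.

*Assume that the image lies in $a\mathbb O$.* By (O2), $\langle x_i,a\rangle=0$ whenever $s_i\ne0$. Since $a$ is not a scalar, $\langle\,\cdot\,,a\rangle$ is a non-zero linear form on $\mathbb O_0$. So at most six of the $s_i$ are non-zero. On the other hand, at most three of the $\lambda_i$ lie in $\ker\sigma$. As $6+3<11$, this case is impossible.

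*Assume that the image is $\mathbb Oa$.* Then $\sigma$ is injective and all the $s_i$ are non-zero. Define $\pi\colon\mathbb O_0\to\mathbb Oa$ by $\pi(x)=xa$. Its kernel $\Pi=\mathbb O_0\cap\mathbb O\bar a$ is isotropic of dimension $3$, so $\mathbb P(\Pi)$ is a plane contained in $Q$.

Both $\pi(x_i)$ and $s_i$ lie in $x_i\mathbb O\cap\mathbb Oa$. By (O3) we get $\pi(x_i)=u_is_i$ for some scalars $u_i$, which are not all zero because the $x_i$ span $\mathbb O_0$. Applying $\sigma^{-1}\otimes\sigma^{-1}\pi$ to (3.1) gives
$$
\sum u_i\,\lambda_i\otimes\lambda_i=0 .
$$
Hence $(u_i)$ is determined, up to a scalar, by the $x_i$. Now $\Pi$ is the kernel of the linear map $\sigma^{-1}\pi\colon x_i\mapsto u_i\lambda_i$. As a subspace of $U$, it therefore depends only on $(U,D)$.

We have shown that, if $\mathrm{ev}_D$ is not surjective, then the chosen quadric of $\mathcal Q$ contains a fixed plane of $\mathbb P(U)$. But the quadrics of $\mathcal Q$ span the equations of $X_7$, so they cut out the curve $C_U$ on $\mathbb P(U)$. A general one does not contain that plane. ∎

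**Corollary 3.4.** *If $n\le11$, then $Z_n$ is $\Gamma$-equivariantly birational to a vector bundle over a dense open subset of $\operatorname{Sym}^nQ$.*

*Proof.* Over the open set where $\mathrm{ev}_D$ is surjective, the kernels form a vector bundle. Its total space is irreducible. By Proposition 3.3, it shares a non-empty open subset with $Z_n$. ∎

Twisted forms of $Q$ need not have rational points, so fact 3 does not apply to them. The next lemma replaces it. Its proof uses a Loewner matrix, a device familiar from realization theory.

**Lemma 3.5.** *Let $Q'$ be a smooth quadric of positive dimension over a field $K\supseteq\mathbb C$, and let $n$ be even. Then $\operatorname{Sym}^nQ'$ is stably rational over $K$.*

*Proof.* Let $Q'\subset\mathbb P(E)$ be defined by a symmetric form $\langle\,,\rangle$. Let $(F,\omega)$ be a symplectic space of dimension $n$ over $K$. Let $\mathcal A$ be the variety of pairs $(\beta,T)\in\operatorname{Hom}(F,E)\times\operatorname{End}(F)$ such that
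$$
\omega(Tf,f')-\omega(f,Tf')=\langle\beta f,\beta f'\rangle\qquad\text{for all }f,f'\in F.
$$
This equation prescribes the symmetric part of the bilinear form $\omega(T\cdot,\cdot)$. So $\mathcal A$ is an affine space over $K$.

Suppose that $T$ has distinct eigenvalues $t_i$, with eigenvectors $f_i$ such that $x_i:=\beta f_i\ne0$. The equation becomes
$$
(t_i-t_j)\,\omega(f_i,f_j)=\langle x_i,x_j\rangle. \tag{3.2}
$$
Taking $i=j$ shows that $[x_i]\in Q'$. Thus we obtain a point of $\operatorname{Sym}^n(\mathbb A^1\times Q')$.

Conversely, take general $t_i$ and general isotropic $x_i$ over $\overline K$. The skew matrix with off-diagonal entries $\langle x_i,x_j\rangle/(t_i-t_j)$ is invertible. Indeed, only one term of its Pfaffian has poles along all of $t_1=t_2,\dots,t_{n-1}=t_n$. Hence there are bases $(f_i)$ of $F\otimes\overline K$ satisfying (3.2), and $\mathrm{Sp}(F)$ permutes them simply transitively.

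So $\mathcal A\dashrightarrow\operatorname{Sym}^n(\mathbb A^1\times Q')$ is generically an $\mathrm{Sp}(F)$-torsor. Such torsors are trivial over any field. Therefore $\mathcal A\approx\operatorname{Sym}^nQ'\times\mathbb A^n\times\mathrm{Sp}(F)$ over $K$. ∎

**Theorem B for $g=7$.** *If $6\nmid d$, then $\mathcal H^r_{d,7}$ is stably rational, and it is rational for large $d$.*

*Proof.* We have $d\equiv\pm n\pmod{12}$ for some $n\le d$ with $7\le n\le11$. The number $N$ in Proposition 1.1 tends to infinity with $d$, uniformly in $r$. By Lemma 3.2, it is enough to prove that $Z_n/\Gamma$ is stably rational for these five values of $n$.

*Let $n$ be odd.* The generic $\Gamma$-torsor of $Z_n$ defines a quadratic form of dimension $7$ with trivial Clifford invariant. Up to a scalar, it is the pure part of a $3$-fold Pfister form. By fact 1 its quadric has a zero-cycle of odd degree $n$, so the form is isotropic by Springer's theorem. It is then split, because isotropic Pfister forms are hyperbolic.

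Since $\Gamma/\mathbb C^*=\mathrm{SO}_7$, Hilbert's Theorem 90 shows that the $\Gamma$-torsor is trivial. Thus $(Z_n/\Gamma)\times\Gamma\approx Z_n$, which is rational by Corollary 3.4.

*Let $n$ be even.* Choose a generically free representation $M$ of $\Gamma$. The quotient $M/\mathrm{Spin}_7$ is stably rational by [R–S]. It is birational to $(M/\Gamma)\times\mathbb A^1$, so $M/\Gamma$ is stably rational too.

By Corollary 3.4 and Lemma 3.5, the generic fibre of $(Z_n\times M)/\Gamma\dashrightarrow M/\Gamma$ is stably rational. Hence so is $(Z_n\times M)/\Gamma$. By fact 2, the latter is birational to $(Z_n/\Gamma)\times M$. ∎

*Comments to Section 3.* The two missing classes correspond to $n=12$ and $n=18$. For $n=12$, the map $\mathrm{ev}_D$ goes between spaces of dimension $48$ and has $\psi$ in its kernel. So Proposition 3.3 cannot be extended, and a different parametrization would be needed.

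## 4. The rationality of $\mathcal H^r_{d,8}$ for large $d\equiv\pm8,\pm9,\pm10\pmod{14}$

Let $n=8+k$ with $k\in\{0,1,2\}$. We write $V_8=\bigwedge^2W^*$ with $\dim W=6$, so that $X_8$ is the variety of skew forms of rank $2$ on $W$. For general $(U,D)\in Y_{8,n}$ with $D=\sum[x_i]$, any eight of the $x_i$ form a basis of $U$.

Put $L:=\bigoplus_i\mathbb Cx_i$. For $j=1,2$, let $L_j$ be the kernel of the sum map $L\to U$ if $j\le k$, and let $L_j:=L$ otherwise. In this section $Z_n$ denotes the total space of the bundle $L_1\oplus L_2$ over a dense open subset of $Y_{8,n}$.

The group $\mathrm{GL}(W)/\mu_2$ acts generically freely on $Z_n$. An isomorphism $U\cong H^0(C_U,K_{C_U})^*$ compatible with the canonical embedding is unique up to a scalar, and it identifies $\mathbb Cx_i$ with the tangent space of $C_U$ at $[x_i]$. Hence $Z_n/\mathrm{GL}(W)$ is birationally the projectivization of a vector bundle on $\mathcal S_{8,n}$.

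Fix a vector space $F\supset W$ of dimension $2n$, and let $P\subset\mathrm{GL}(F)$ be the stabilizer of $W$. Consider the representation
$$
\mathcal W:=\Big\{(\omega_1,\omega_2)\in\big(\textstyle\bigwedge^2F^*\big)^{\oplus2}\ \Big|\ \omega_j|_W=0\text{ for }j\le k\Big\}.
$$

**Proposition 4.1.** *The action of $P/\mu_2$ on $\mathcal W$ is generically free, and $\mathcal W/P\approx Z_n/\mathrm{GL}(W)$.*

*Proof.* A general point of $Z_n$ is given by $(U,D)$ and two vectors $(a_ix_i)_i$ and $(b_ix_i)_i$. A non-trivial relation among the $x_i$ involves at least nine of them. It follows that all $a_i$ are non-zero and that the ratios $b_i/a_i$ are distinct.

Put $F_i:=W/\ker x_i$, a plane carrying the non-degenerate form $x_i$. The forms in a general $U$ have no common kernel, so the diagonal map $W\to\bigoplus F_i$ is injective. Choose an isomorphism $\bigoplus F_i\cong F$ which is the identity on $W$. Then
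$$
\omega_1:=\bigoplus a_ix_i,\qquad\omega_2:=\bigoplus b_ix_i
$$
is a point of $\mathcal W$. It is well defined up to the subgroup $P_0\subset P$ fixing $W$ pointwise.

Conversely, let $(\omega_1,\omega_2)\in\mathcal W$. Suppose that $\omega_1$ is non-degenerate and that the Pfaffian of $\omega_2-t\omega_1$ has $n$ distinct roots. Then $F$ is the sum of $n$ planes $F_i$, orthogonal for both forms, namely the eigenspaces of $\omega_1^{-1}\omega_2$.

Suppose also that the projections $W\to F_i$ are surjective. Pulling back $\omega_1|_{F_i}$ and $\omega_2|_{F_i}$ gives forms $a_ix_i$ and $b_ix_i$ on $W$, with $x_i$ of rank $2$. The equations of $\mathcal W$ are $k$ independent relations among the $x_i$, so their span $U$ has dimension at most $8$. If the $[x_i]$ are distinct, $\dim U=8$ and $C_U$ is a smooth curve, we recover a point of $Z_n$.

All these conditions are open on the vector space $\mathcal W$, and they hold at the points constructed above. The two constructions are inverse to each other modulo $P_0$. An element of $P_0$ fixing such a pair preserves each $F_i$, and it is the identity there because $W\to F_i$ is surjective.

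Thus $\mathcal W\dashrightarrow Z_n$ is generically a $P_0$-torsor. The statement follows, since $P/P_0=\mathrm{GL}(W)$. ∎

**Theorem B for $g=8$.** *If $d\equiv\pm8,\pm9,\pm10\pmod{14}$, then $\mathcal H^r_{d,8}$ is stably rational, and it is rational for large $d$.*

*Proof.* By Propositions 1.1 and 4.1, it suffices to show that $\mathcal W/P$ is stably rational.

Write $W=\mathbb C^2\otimes\mathbb C^3\subset F=\mathbb C^2\otimes\mathbb C^n$, so that $\mathrm{GL}_2\subset P$. Then $P$ is the unit group of $M_2\otimes\mathfrak p$, where $\mathfrak p\subset M_n$ is the algebra stabilizing $\mathbb C^3$.

The space $\mathcal W$ is a linear representation of $\mathrm{PGL}_2=\mathrm{SL}_2/\mu_2$, and $\mathcal W/\mathrm{GL}_2\approx\mathbb P(\mathcal W)/\mathrm{PGL}_2$. By the no-name lemma, this quotient is stably birational to the space of pairs of $2\times2$ matrices up to conjugation, which is rational. It remains to check that the generic fibre of $\mathcal W/\mathrm{GL}_2\dashrightarrow\mathcal W/P$ is rational.

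This fibre is the twist of $P/\mathrm{GL}_2$ by the generic $P/\mu_2$-torsor $\tau$, defined over $K=\mathbb C(\mathcal W/P)$. The inner twists of $P$ are unit groups of algebras, so they have trivial $H^1$. Hence the connecting map
$$
H^1(K,P/\mu_2)\longrightarrow H^2(K,\mu_2)
$$
is injective. It sends $\tau$ to the class of the twist of $\operatorname{End}(W)$. This algebra has degree $6$ and period dividing $2$, so it is Brauer equivalent to a quaternion algebra $B$.

By injectivity, $\tau$ is induced from the $\mathrm{PGL}_2$-torsor of $B$. The fibre is therefore $(B\otimes\mathfrak p)^\times/B^\times$. This is an open subset of a projective space over $B$, and so it is rational over $K$. ∎

## 5. The rationality of $\mathcal H^r_{d,9}$ for large $d\equiv\pm9,\pm10\pmod{16}$

**Proposition 5.1.** *The varieties $Y_{9,9}$ and $Y_{9,10}$ are rational.*

*Proof.* In both cases a general $D$ spans $\mathbb P(U)$. In particular $Y_{9,9}\approx\operatorname{Sym}^9X_9$, which is rational.

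Now let $n=10$. The big cell of $X_9$ is the space of symmetric $3\times3$ matrices $(z_{ij})$. It is embedded by the $14$ minors of all orders, including the constant $1$. Write it as $\mathbb A^5\times\mathbb A^1$, with coordinate $z=z_{33}$ on the second factor.

Nine of the minors do not involve $z$. They form a vector $v(p)\in\mathbb C^9$ depending on $p\in\mathbb A^5$. Up to signs, the other five form a vector
$$
z\,q(p)+w(p),\qquad q=(1,\ z_{11},\ z_{12},\ z_{22},\ z_{11}z_{22}-z_{12}^2).
$$
The entries of $q$ are among those of $v$.

Let $\Omega\subset\operatorname{Sym}^{10}\mathbb A^5$ be the open set of cycles $\sum p_i$ such that any nine of the $v(p_i)$ are independent. There is then a relation $\sum a_iv(p_i)=0$, unique up to a scalar, and all $a_i$ are non-zero. The points $(p_i,z_i)$ of $X_9$ span a $\mathbb P^8$ if and only if
$$
\sum_{i=1}^{10}a_i\big(z_i\,q(p_i)+w(p_i)\big)=0 .
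$$
The $q(p_i)$ span $\mathbb C^5$, so these five affine-linear equations in the $z_i$ have rank $5$. Their solutions form an affine bundle over $\Omega$, whose total space is irreducible and rational.

A general $U$ projects isomorphically onto $\mathbb C^9$. Hence a dense open subset of $Y_{9,10}$ is also open in this affine bundle. ∎

**Theorem B for $g=9$.** *If $d\equiv\pm9,\pm10\pmod{16}$, then $\mathcal H^r_{d,9}$ is stably rational, and it is rational for large $d$.*

*Proof.* Let $n=9$ or $10$. The generic $\mathrm{PSp}_6$-torsor of $Y_{9,n}$ corresponds to an algebra of degree $6$ with a symplectic involution. The centre of $\mathrm{Sp}_6$ acts in the same way on $V_9$ and on $\mathbb C^6$, so this algebra is split by Remark 3.1. All symplectic forms of the same dimension are isomorphic, hence the torsor is trivial.

Therefore $\mathcal S_{9,n}\times\mathrm{PSp}_6\approx Y_{9,n}$, which is rational by Proposition 5.1. Proposition 1.1 completes the proof. ∎

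*Comments to Sections 4 and 5.* By Proposition 1.1, the remaining degrees depend on the stable rationality of $\mathcal S_{8,n}$ for $n=11,\dots,14,21$ and of $\mathcal S_{9,n}$ for $n=11,\dots,16,24$. We do not know whether these spaces are stably rational. In genus $1$ the canonical bundle is trivial, so the reduction of Section 1 is not available.
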